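\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\nr}[1]{\bigskip\refstepcounter{theorem}\label{#1}{\bf\thetheorem} --- }
\newcommand{\kc}{{\cal C}}
\newcommand{\kl}{{\cal L}}
\newcommand{\ko}{{\cal O}}
\newcommand{\kx}{{\cal X}}
\newcommand{\ky}{{\cal Y}}
\newcommand{\kz}{{\cal Z}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\parindent0mm\Large\bf Birational Hyperk\"ahler Manifolds: A Short Proof}

\bigskip
\bigskip

A birational map between K3 surfaces is an isomorphism. For irreducible
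symplectic manifolds of higher dimension this fails, and its place is taken by
the main theorem of Huybrechts' paper \cite[Thm.\ 4.6]{H2}:

\begin{itemize}
\item Two birational projective irreducible symplectic manifolds are the central
fibres of two smooth proper families over a disc which are isomorphic over the
punctured disc.
\end{itemize}

Most of the difficulty lies in the projectivity criterion \cite[Thm.\ 3.11]{H2},
in which $q$ denotes the Beauville--Bogomolov form:

\begin{itemize}
\item An irreducible symplectic manifold carrying a line bundle $L$ with
$q(c_1(L))>0$ is projective.
\end{itemize}

This note gives a short proof of both statements (Theorems \ref{birat} and
\ref{proj}).

\bigskip
The first proof of the criterion contained an error, found by Kaledin. The
corrected proof \cite{H3} determines the intersection numbers of all
subvarieties of a very general deformation and applies the theorem of Demailly
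and P\u aun \cite{DP} to find its K\"ahler cone. It then passes to a weak limit
of currents and concludes with the theorem of Bonavero \cite{Bo} and Ji--Shiffman
\cite{JS}. The theorem of Demailly and P\u aun in turn requires mass
concentration for Monge--Amp\`ere equations, regularization of currents, and an
induction over singular subvarieties. Huybrechts' second proof of the main
theorem \cite{H4} and the singular version of the criterion \cite{BL} depend on
it as well. A different way to deformation equivalence is to decompose the
birational map into flops \cite{Ka} and to deform their singular bases
\cite{Na}. This requires the minimal model program.

None of these tools is used here. The idea is to move the class $c_1(L)$. Call
a rational class good if, up to sign, it is ample on some small deformation of
$X$. Rational classes near a K\"ahler class are good. Since ampleness is Zariski
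open, a good class is ample at almost every point of the hypersurface on which
it has type $(1,1)$. The twistor lines through these points move the class in an
open set of directions, and the rational classes reached in this way are good
again. Finitely many such moves lead to $c_1(L)$.

The substantial results that we quote are the Local Torelli Theorem, Yau's
theorem and Moishezon's theorem, all of which also underlie \cite{H3}, and the
compactness of cycles of bounded volume, which also underlies \cite{H4}.

\bigskip
Several ideas are borrowed. The approximation of a K\"ahler class by rational
classes on nearby fibres is Fujiki's \cite{F2}. Chains of twistor lines come from
the proofs of the surjectivity of the period map for K3 surfaces by Todorov,
Looijenga and Siu (see \cite{Per}), and were used in higher dimensions by
Verbitsky \cite{Ve}. Limits of graphs go back to Burns and Rapoport \cite{BR}.
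Huybrechts used them to compare a twistor family with the universal deformation
in the proof of \cite[Prop.\ 5.1]{H2}, which however takes the projectivity
criterion as an input. Sect.\ \ref{biratman} is a shortened form of his
arguments in \cite{H1,H2}. The new part is the proof of Proposition \ref{key}.

Sect.\ \ref{prel} collects the background. Sect.\ \ref{projectivity} proves the
projectivity criterion and Sect.\ \ref{biratman} the main theorem. No result of
\cite{H1,H2,H3,H4} is assumed.

\section{Preliminaries}\label{prel}

A deformation is a proper holomorphic submersion with a given central fibre.
We freely use Remmert's proper mapping theorem, Grauert's theorems on
semi-continuity and base change, and Kodaira vanishing.

\nr{form}
Let $X$ be irreducible symplectic of dimension $2n$. Thus $X$ is a simply
connected compact K\"ahler manifold and $H^0(X,\Omega^2_X)=\IC\sigma$ with
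$\sigma$ symplectic. We normalize $\int(\sigma\bar\sigma)^n=1$ and put
$V:=H^2(X,\IR)$. The Beauville--Bogomolov form $q=q_X$ on $V$ has the following
properties \cite{Be}. It has signature $(3,b_2-3)$, and up to a positive factor
it is rational and invariant under deformation. The classes ${\rm Re}\,\sigma$
and ${\rm Im}\,\sigma$ span a positive plane with orthogonal complement
$H^{1,1}(X)_\IR$, and
\begin{equation}\label{q}
q(\alpha)=\frac n2\int_X\alpha^2(\sigma\bar\sigma)^{n-1}
\qquad\mbox{for }\alpha\in H^{1,1}(X)_\IR.
\end{equation}
The set $\{q>0\}\subset H^{1,1}(X)_\IR$ consists of two opposite convex cones.
One of them, denoted $\kc_X$, contains all K\"ahler classes. Any two classes in
$\kc_X$ pair positively. We write $q(L)$ for $q(c_1(L))$.

\nr{torelli}
The period domain $Q:=\{[z]\in\IP(V_\IC)\mid q(z)=0,\ q(z,\bar z)>0\}$ is the
space of oriented positive planes in $V$, the point $t=[x+iy]$ corresponding to
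$P_t:=\langle x,y\rangle$. By the Local Torelli Theorem \cite{Be} there is a
deformation $\pi:\kx\to B$ of $X$ over a small ball $B\subset Q$ around
$o:=[\sigma]$ which is universal for each of its fibres, and such that $\kx_t$
is irreducible symplectic with period $t$. Here the cohomology groups of the
fibres are identified by a differentiable trivialization.

A class $\alpha\in V$ has type $(1,1)$ on $\kx_t$ exactly when $t$ lies in
$$B_\alpha:=\{t\in B\mid\alpha\perp P_t\}.$$
For $q(\alpha)>0$ this is a smooth hypersurface, possibly empty or disconnected.

\nr{stability}
In any deformation, a K\"ahler form $\omega$ on one fibre extends to a smooth
family of K\"ahler forms on the nearby fibres. Moreover, a real $(1,1)$-class on
a nearby fibre is K\"ahler if it is close enough to $[\omega]$ (Kodaira--Spencer
\cite{KS}).

\nr{twistor}
Let $\alpha$ be a K\"ahler class on $\kx_s$, let $W:=P_s\oplus\IR\alpha$, and
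consider the conic $T_W:=\{t\in Q\mid P_t\subset W\}$. Yau's Ricci-flat metric
in the class $\alpha$ is hyperk\"ahler and gives the twistor family
$\ky\to T_W$ \cite{Y,Be,HKLR}. This is a deformation of $\ky_s=\kx_s$ which is
differentiably a product. The fibre $\ky_t$ has period $t$, and the line
$W\cap P_t^\perp$ is spanned by a K\"ahler class of $\ky_t$.

\nr{cycles}
Let $\kz\to T$ be a proper holomorphic submersion. The non-zero effective cycles
of a given dimension in its fibres form a complex space over $T$, on which the
homology class is locally constant \cite{Ba}. By Bishop's theorem, a subset of
this space is relatively compact if its cycles lie in a fixed compact set and
have bounded volume for some Hermitian metric \cite{Bi,F1,Li}.

\section{Projectivity}\label{projectivity}

The aim of this section is to make a line bundle with class in $\kc_X$ ample by
a small deformation. We need two classical criteria.

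\nr{kodaira}
A rational K\"ahler class on a compact complex manifold is ample, i.e.\ a
positive multiple is the class of an ample line bundle \cite{Ko}.

\nr{moishezon}
A compact K\"ahler manifold which is Moishezon is projective \cite{Mo}. This
applies if the manifold is bimeromorphic to a projective one, or carries a big
line bundle.

\bigskip
The first lemma is the Zariski openness of ampleness.

\begin{lemma}\label{open}---
Let $\alpha\in V$ be rational with $q(\alpha)>0$, and let $D$ be a connected
component of $B_\alpha$. Assume that $\alpha$ is ample on $\kx_s$ for some
$s\in D$. Then there are a line bundle $\kl$ on $\kx|_D$ of class $m\alpha$, for
some integer $m>0$, and a nowhere dense closed analytic subset $\Sigma\subset D$
such that $\kl_t$ is very ample for all $t\in D\setminus\Sigma$.
\end{lemma}

\prf As $D$ is Stein, $H^2(\kx|_D,\ko)$ is the space of sections of the line
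bundle on $D$ with fibres $H^2(\kx_t,\ko)$. An integral multiple of $\alpha$
therefore maps to zero in this group, and so is the class of a line bundle $\kl$.
Passing to a power, we may assume that $\kl_s$ is very ample and has no higher
cohomology. Then a basis of $H^0(\kx_s,\kl_s)$ lifts to global sections $e_i$ of
$\kl$, and these embed all fibres near $s$.

Consider the locus in $\kx|_D$ where the $e_i$ do not generate the fibrewise
$1$-jets of $\kl$. Consider also the union of the irreducible components, other
than the diagonal, of
$$\{(x,y)\in\kx|_D\times_D\kx|_D\mid e_i(x)e_j(y)=e_j(x)e_i(y)
\mbox{ for all }i,j\}.$$
Both sets are analytic and miss the fibre over $s$. Let $\Sigma$ be the union of
their images in $D$.\qed

\bigskip
The twistor family and the universal family agree near the point where the
former starts. Further away they may differ, but only bimeromorphically.

\begin{lemma}\label{compare}---
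In the situation of \ref{twistor}, let $T$ be the connected component of
$T_W\cap B$ containing $s$. Then $\kx_t$ and $\ky_t$ are bimeromorphic for every
$t\in T$. In particular, $\kx_t$ is projective if $W\cap P_t^\perp$ is spanned by
a rational class.
\end{lemma}

\prf Let $M$ be the real manifold underlying $\kx_s=\ky_s$. Then
$\kz:=\kx|_T\times_T\ky|_T$ is differentiably $M\times M\times T$. Let $C$ be the
space of effective cycles in the fibres $\kz_t$ which are homologous to the
diagonal $\Delta\subset M\times M$. It is open and closed in the space of
\ref{cycles}. Locally on $T$, choose a smooth family of K\"ahler forms $\theta_t$
on the fibres $\kz_t$. A cycle in $C$ over $t$ has volume
$\frac1{(2n)!}\int_\Delta\theta_t^{2n}$, which is locally bounded in $t$. Hence
$C\to T$ is proper, and its image is analytic.

Near $s$ the family $\ky$ is pulled back from the universal family $\kx$. The
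classifying map preserves periods, so it is the inclusion of $T$. This gives
isomorphisms $\kx_t\cong\ky_t$ for $t$ near $s$ which deform the identity. Their
graphs belong to $C$. The image of $C$ thus has an interior point and is all of
$T$.

Now fix $t\in T$ and a cycle $\Gamma\in C$ over $t$. Let $p,p'$ be the projections
of $\kx_t\times\ky_t$. The two manifolds have the same period, so they carry
cohomologous symplectic forms $\sigma_t$ and $\sigma'_t$. Hence
$$\int_\Gamma p^*\sigma_t^n\wedge p'^*\overline{\sigma'_t}^{\,n}
=\int_M(\sigma_t\bar\sigma_t)^n\ne0,$$
and some component of $\Gamma$ dominates both factors. Since $\Gamma$ is effective
and has degree one over each factor, this component is the graph of a
bimeromorphic map.

If $W\cap P_t^\perp$ is rational, then $\ky_t$ is projective by \ref{twistor} and
\ref{kodaira}. So is $\kx_t$, by \ref{moishezon}.\qed

\begin{proposition}\label{key}---
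Let $X$ be irreducible symplectic and let $L$ be a line bundle with
$c_1(L)\in\kc_X$. Then for some $m>0$ the pair $(X,L^m)$ has a deformation
$(\kx_S,\kl)$ over a disc $S$ such that $\kl_t$ is very ample for all $t\ne0$.
\end{proposition}

\prf For a basis $(\alpha,v,w)$ of a positive three-dimensional subspace of $V$,
let $\tau(\alpha,v,w)\in Q$ be the plane
$\langle\alpha,v,w\rangle\cap\alpha^\perp$, oriented by the orthogonal
projections of $v$ and $w$. The map $\tau$ is continuous on an open subset of
$V^3$, and
$$\tau(\alpha,{\rm Re}\,\sigma,{\rm Im}\,\sigma)=o\qquad
\mbox{for all }\alpha\in\kc_X.$$
Put $\ell:=c_1(L)$ and fix a K\"ahler class $\omega$ on $X$. The segment
$[\omega,\ell]$ is a compact subset of $\kc_X$. So there are convex open subsets
$$N\supset[\omega,\ell],\qquad N_1\ni{\rm Re}\,\sigma,\qquad
N_2\ni{\rm Im}\,\sigma$$
of $V$ such that $\tau$ is defined on $N\times N_1\times N_2$ and maps this set
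into $B$.

For $\alpha\in N$ let $D_\alpha$ be the component of $B_\alpha$ that contains the
connected set $\tau(\{\alpha\}\times N_1\times N_2)$. We call a rational class
$\alpha\in N$ {\it good} if $\alpha$ or $-\alpha$ is ample on some fibre over
$D_\alpha$. Good classes exist. Indeed, if $\alpha$ is rational and close to
$\omega$, then $t=\tau(\alpha,{\rm Re}\,\sigma,{\rm Im}\,\sigma)$ is close to
$o$, and $\alpha$ is ample on $\kx_t$ by \ref{stability} and \ref{kodaira}.

\bigskip
{\it Claim} --- Let $\alpha,\beta\in N$ and $v\in N_1$ be rational classes with
$\beta-\alpha\in\IQ v$. If $\alpha$ is good, then $\beta$ is good.

\bigskip
{\it Proof of the Claim.} By Lemma \ref{open}, one of $\pm\alpha$ is ample on all
fibres over $D_\alpha\setminus\Sigma$, where $\Sigma$ is analytic and nowhere
dense. We first find $w\in N_2$ such that
\begin{itemize}
\item[{\it i)}] $\tau(\alpha,v,w)\notin\Sigma$, and
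\item[{\it ii)}] no non-zero rational class is orthogonal to $w$.
\end{itemize}
Let $v'$ be the orthogonal projection of $v$ to $\alpha^\perp$. The map
$z\mapsto[v'+iz]$ identifies the smooth affine quadric
$$A:=\{z\in\langle\alpha,v\rangle^\perp\otimes\IC\mid q(z)=q(v')\},$$
which is defined over $\IR$, with an open subset of
$\{q=0\}\subset\IP(\alpha^\perp\otimes\IC)$. In this chart $\tau(\alpha,v,w)$ is
the real point obtained by projecting $w$ to $\langle\alpha,v\rangle^\perp$ and
rescaling by a positive number. The resulting map $N_2\to A(\IR)$ is open.
Locally, $A(\IR)$ lies in $A$ as $\IR^k$ lies in $\IC^k$, so a nowhere dense
analytic set contains no non-empty open subset of $A(\IR)$. Thus {\it i)} holds
on a dense open subset of $N_2$. Condition {\it ii)} excludes only countably many
hyperplanes, and $w$ exists by Baire's theorem.

Put $s:=\tau(\alpha,v,w)$, $t:=\tau(\beta,v,w)$ and
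$W:=\langle\alpha,v,w\rangle$. Every $\gamma\in[\alpha,\beta]$ lies in $N$ and
satisfies $\langle\gamma,v,w\rangle=W$. Hence the points $\tau(\gamma,v,w)$ form
a path from $s$ to $t$ in $T_W\cap B$, and
$$W=P_s\oplus\IR\alpha=P_t\oplus\IR\beta$$
are orthogonal decompositions. By {\it i)}, one of $\pm\alpha$ is K\"ahler on
$\kx_s$. As $\beta$ is rational, Lemma \ref{compare} shows that $\kx_t$ is
projective.

Let $h$ be an ample class on $\kx_t$. The rational class
$h-\frac{q(h,\beta)}{q(\beta)}\beta$ is orthogonal to $\beta$ and to $P_t$, hence
to $w\in W$. By {\it ii)} it is zero. So one of $\pm\beta$ is ample on $\kx_t$.
Since $t\in D_\beta$, the claim follows.

\bigskip
The open set $N_1$ contains a rational basis of $V$, which we use as a system of
coordinates. Two rational points of an open coordinate box in $N$ can be joined
by changing one coordinate at a time. By the claim, either all rational points of
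such a box are good or none is. These boxes cover the connected set $N$, and two
boxes that meet share a rational point. Hence every rational class in $N$ is
good, and in particular $\ell$ is good.

We have $o\in D_\ell$. By Lemma \ref{open}, one of $\pm\ell$ is ample on all
fibres over the complement of a nowhere dense analytic set $\Sigma\subset D_\ell$.
The sign is $+$, because the fibres near $o$ carry K\"ahler classes close to
$\omega$, and $q(\ell,\omega)>0$. The line bundle $\kl$ of that lemma restricts
to $L^m$ on $X$, for $X$ is simply connected. Finally, pull back $\kx$ and $\kl$
to a small disc in $D_\ell$, centred at $o$, which meets $\Sigma$ at most in $o$.
(If $D_\ell$ is a point, then $\Sigma$ is empty and we take the constant
family.)\qed

\begin{theorem}\label{proj}---
An irreducible symplectic manifold $X$ is projective if and only if it carries a
line bundle $L$ with $q(L)>0$. Every line bundle with class in $\kc_X$ is big.
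\end{theorem}

\prf An ample line bundle has positive square. Conversely, let $q(L)>0$.
Dualizing if necessary, we may assume $c_1(L)\in\kc_X$. In the family of
Proposition \ref{key}, semi-continuity and Kodaira vanishing give
$$h^0(X,L^{mk})\geq\chi(\kx_t,\kl_t^k)\qquad\mbox{for }k\geq1,\ t\ne0.$$
The right hand side is the Hilbert polynomial of a projective manifold of
dimension $2n$. So $L$ is big, and $X$ is projective by \ref{moishezon}.\qed

\section{Birational Manifolds}\label{biratman}

We now apply Proposition \ref{key} to the transform of a very ample line bundle
on a birational model. Following Huybrechts, we compare Riemann--Roch polynomials
to see that all its sections deform. This uses two known lemmas, whose proofs we
include. For the history of the first see \cite[Lemma 2.6]{H2}. The second is due
to Fujiki \cite{F3}.

\begin{lemma}\label{invariance}---
A birational map between projective irreducible symplectic manifolds $X$ and $X'$
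restricts to an isomorphism $U\cong U'$ of open subsets whose complements have
codimension at least two. If line bundles $L$ on $X$ and $L'$ on $X'$ agree on
$U\cong U'$, then $H^0(X,L)=H^0(X',L')$ and $q_X(L)=q_{X'}(L')$.
\end{lemma}

\prf Resolve the map by birational morphisms $p:Y\to X$ and $p':Y\to X'$ with $Y$
smooth and projective. Since $h^{2,0}(Y)=1$, the normalized symplectic forms can
be chosen with $p^*\sigma=p'^*\sigma'$. The zero set $E=\bigcup E_i$ of
$p^*\sigma^n$ is then the exceptional locus of both $p$ and $p'$. We take
$U:=X\setminus p(E)$ and $U':=X'\setminus p'(E)$. The statement on sections
follows from Hartogs' theorem.

Put $a:=p^*c_1(L)$, $a':=p'^*c_1(L')$ and $\eta:=p^*(\sigma\bar\sigma)^{n-1}$.
Then $a-a'=\sum k_i[E_i]$ for some integers $k_i$, and (\ref{q}) gives
$$\frac2n\big(q_X(L)-q_{X'}(L')\big)=\int_Y(a^2-a'^2)\eta
=\sum k_i\int_{E_i}(a\eta+a'\eta).$$
Each term vanishes, because $a\eta$ comes from $X$, $a'\eta$ comes from $X'$, and
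$E_i$ is contracted by both maps.\qed

\begin{lemma}\label{RR}---
For every irreducible symplectic manifold $X$ there is a real polynomial $R_X$
such that $\chi(X,L)=R_X(q_X(L))$ for all line bundles $L$.
\end{lemma}

\prf For $0\leq d\leq2n$ consider the form
$F_d(\alpha):=\int{\rm td}_{2n-d}(X)\,\alpha^d$ on $V_\IC$. The Todd class in
question has type $(2n-d,2n-d)$ on every $\kx_t$. So its product with
$\sigma_t^j$ is zero for $\sigma_t\in H^{2,0}(\kx_t)$ and $j>d/2$. In other words,
all derivatives of $F_d$ of order less than $d/2$ vanish at $\sigma_t$. By
\ref{torelli} these classes are Zariski dense in the irreducible hypersurface
$\{q=0\}$. Hence $q^{\lceil d/2\rceil}$ divides $F_d$. It follows that $F_d$ is
zero for odd $d$ and a constant multiple of $q^{d/2}$ for even $d$. By
Hirzebruch--Riemann--Roch, $\chi(X,L)=\sum F_d(c_1(L))/d!$.\qed

\begin{theorem}\label{birat}---
If $X$ and $X'$ are birational projective irreducible symplectic manifolds, then
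there are deformations $\kx\to S$ of $X$ and $\kx'\to S$ of $X'$ over a disc $S$
and an $S$-isomorphism
$$\kx|_{S\setminus\{0\}}\cong\kx'|_{S\setminus\{0\}}.$$
\end{theorem}

\prf Let $L'$ be very ample on $X'$, and let $L$ be the extension of $L'|_{U'}$
from $U$ to $X$. Then $c:=q_X(L)=q_{X'}(L')>0$. The line bundle $L$ is
non-trivial and effective, so its dual is not big. By Theorem \ref{proj} we
therefore have $c_1(L)\in\kc_X$. After replacing $L$ and $L'$ by powers,
Proposition \ref{key} gives a deformation of $(X,L)$, now denoted
$\pi:(\kx,\kl)\to S$, with $\kl_t$ very ample for $t\ne0$. For $k\geq1$ and
$t\ne0$, Kodaira vanishing and semi-continuity yield
\begin{equation}\label{squeeze}
R_X(k^2c)=h^0(\kx_t,\kl_t^k)\leq h^0(X,L^k)=h^0(X',L'^k)=R_{X'}(k^2c).
\end{equation}
Thus $R_X(x)\leq R_{X'}(x)$ for $x\gg0$. The hypotheses are symmetric in $X$ and
$X'$, so the opposite inequality holds too. Hence $R_X=R_{X'}$, and
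(\ref{squeeze}) is an equality.

In particular $h^0(\kx_t,\kl_t)$ is constant on $S$, so $\pi_*\kl$ is a vector
bundle with fibres $H^0(\kx_t,\kl_t)$. A trivialization of this bundle defines a
meromorphic map
$$\phi:\kx\dashrightarrow\IP^r\times S$$
over $S$. It is a closed embedding over $S\setminus\{0\}$. It is holomorphic along
$U\subset\kx_0$, where it is given by $U\cong U'$ followed by the embedding
$X'\subset\IP^r$ defined by $|L'|$.

Let $\kx'\subset\IP^r\times S$ be the image of the graph of $\phi$, with its
reduced structure. This is an irreducible analytic subspace which dominates $S$,
so it is flat over $S$. Over $S\setminus\{0\}$ it is isomorphic to $\kx$. Its
central fibre $\kx'_0$ contains $U'$, and hence contains $X'$ as a closed
subscheme. By flatness the Hilbert polynomial of $\kx'_0$ is $R_X(k^2c)$, while
that of $X'$ is $R_{X'}(k^2c)$. These agree, so $\kx'_0=X'$ as schemes. Thus
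$\kx'\to S$ is proper and flat with smooth fibres, i.e.\ it is a deformation of
$X'$.\qed

\bigskip
Theorem 4.6$'$ and Corollary 4.7 of \cite{H2} follow at once.

\begin{corollary}---
Birational projective irreducible symplectic manifolds are deformation equivalent
and diffeomorphic, and they have isomorphic Hodge structures in every degree.
With suitable markings, they define points of the moduli space of marked
manifolds which cannot be separated.
\end{corollary}

\prf The two families share a fibre, which gives the first two assertions. The
isomorphism over $S\setminus\{0\}$ identifies their cohomology local systems,
which are constant on $S$. The two Hodge filtrations agree for $t\ne0$, and by
continuity also for $t=0$. If both families are marked compatibly with this
identification, then the marked manifolds $\kx_t\cong\kx'_t$ converge both to $X$
and to $X'$.\qed

\section{Further Remarks}

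In \cite[Rem.\ 3.12]{H2} Huybrechts reports an unfinished attempt to obtain the
projectivity criterion from projective deformations by semi-continuity.
Proposition \ref{key} supplies deformations for which such an argument works.

The two results of \cite{H2} that are repaired in \cite{H3}, Corollary 3.10 and
Theorem 3.11, are both contained in Theorem \ref{proj}. The results deduced from
them therefore no longer depend on \cite{DP}. These include the surjectivity of
the period map \cite[Thm.\ 8.1]{H2} and the extension of Theorem \ref{birat} to
non-projective manifolds \cite[Thm.\ 2.5]{H4}. We have not tried to simplify those
further deductions.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BL} Bakker, B., Lehn, C. {\em The global moduli theory of symplectic
varieties.} J.\ reine angew.\ Math.\ 790 (2022), 223--265.

\bibitem{Ba} Barlet, D. {\em Espace analytique r\'eduit des cycles analytiques
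complexes compacts d'un espace analytique complexe de dimension finie.} Lecture
Notes in Math.\ 482 (1975), 1--158.

\bibitem{Be} Beauville, A. {\em Vari\'et\'es K\"ahl\'eriennes dont la premi\`ere
classe de Chern est nulle.} J.\ Diff.\ Geom.\ 18 (1983), 755--782.

\bibitem{Per} Beauville, A., Bourguignon, J.-P., Demazure, M. (eds.)
{\em G\'eom\'etrie des surfaces K3: modules et p\'eriodes.} Ast\'erisque 126
(1985).

\bibitem{Bi} Bishop, E. {\em Conditions for the analyticity of certain sets.}
Michigan Math.\ J.\ 11 (1964), 289--304.

\bibitem{Bo} Bonavero, L. {\em In\'egalit\'es de Morse holomorphes
singuli\`eres.} C.\ R.\ Acad.\ Sci.\ Paris 317 (1993), 1163--1166.

\bibitem{BR} Burns, D., Rapoport, M. {\em On the Torelli problem for K\"ahlerian
K3 surfaces.} Ann.\ Sci.\ \'Ec.\ Norm.\ Sup.\ 8 (1975), 235--273.

\bibitem{DP} Demailly, J.-P., P\u aun, M. {\em Numerical characterization of the
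K\"ahler cone of a compact K\"ahler manifold.} Ann.\ of Math.\ 159 (2004),
1247--1274.

\bibitem{F1} Fujiki, A. {\em Closedness of the Douady spaces of compact K\"ahler
spaces.} Publ.\ RIMS 14 (1978), 1--52.

\bibitem{F2} Fujiki, A. {\em On primitively symplectic compact K\"ahler
V-manifolds of dimension four.} Progr.\ Math.\ 39 (1983), 71--250.

\bibitem{F3} Fujiki, A. {\em On the de Rham cohomology group of a compact K\"ahler
symplectic manifold.} Adv.\ Stud.\ Pure Math.\ 10 (1987), 105--165.

\bibitem{HKLR} Hitchin, N., Karlhede, A., Lindstr\"om, U., Ro\v cek, M.
{\em Hyperk\"ahler metrics and supersymmetry.} Comm.\ Math.\ Phys.\ 108 (1987),
535--589.

\bibitem{H1} Huybrechts, D. {\em Birational symplectic manifolds and their
deformations.} J.\ Diff.\ Geom.\ 45 (1997), 488--513.

\bibitem{H2} Huybrechts, D. {\em Compact hyperk\"ahler manifolds: basic results.}
Invent.\ Math.\ 135 (1999), 63--113; alg-geom/9705025.

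\bibitem{H3} Huybrechts, D. {\em Erratum: Compact hyperk\"ahler manifolds: basic
results.} Invent.\ Math.\ 152 (2003), 209--212; math/0106014.

\bibitem{H4} Huybrechts, D. {\em The K\"ahler cone of a compact hyperk\"ahler
manifold.} Math.\ Ann.\ 326 (2003), 499--513; math/9909109.

\bibitem{JS} Ji, S., Shiffman, B. {\em Properties of compact complex manifolds
carrying closed positive currents.} J.\ Geom.\ Anal.\ 3 (1993), 37--61.

\bibitem{Ka} Kawamata, Y. {\em Flops connect minimal models.} Publ.\ RIMS 44
(2008), 419--423.

\bibitem{Ko} Kodaira, K. {\em On K\"ahler varieties of restricted type.} Ann.\ of
Math.\ 60 (1954), 28--48.

\bibitem{KS} Kodaira, K., Spencer, D. {\em On deformations of complex analytic
structures III.} Ann.\ of Math.\ 71 (1960), 43--76.

\bibitem{Li} Lieberman, D. {\em Compactness of the Chow scheme: applications to
automorphisms and deformations of K\"ahler manifolds.} Lecture Notes in Math.\ 670
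(1978), 140--186.

\bibitem{Mo} Moishezon, B. {\em On $n$-dimensional compact varieties with $n$
algebraically independent meromorphic functions I--III.} Amer.\ Math.\ Soc.\
Transl.\ 63 (1967), 51--177.

\bibitem{Na} Namikawa, Y. {\em On deformations of $\IQ$-factorial symplectic
varieties.} J.\ reine angew.\ Math.\ 599 (2006), 97--110.

\bibitem{Ve} Verbitsky, M. {\em Cohomology of compact hyperk\"ahler manifolds and
its applications.} Geom.\ Funct.\ Anal.\ 6 (1996), 601--611.

\bibitem{Y} Yau, S.-T. {\em On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation I.} Comm.\ Pure Appl.\ Math.\ 31 (1978),
339--411.

\end{thebibliography}}

\end{document}
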